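\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bm}{\mathbf{m}}

\begin{document}
\title{The sharp exponent for sums of two products\\ of small sets over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a subset $A$ of the prime field $\F_p$, let $AA+AA$ be the set of dot products determined by $A\times A$. We prove the optimal estimate $|AA+AA|\ge |A|^{2-\epsilon}$ for sets whose size may exceed every power of $\log p$, though not a fixed power of $p$. The main tool is a lifting theorem: if $|B+\lambda B|\le |B|^{2-\epsilon}$ for all $\lambda\in\Lambda$ and $B$ is small, then a large part of $\Lambda$ is modelled by algebraic numbers of small height. No incidence theorem is used.
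\end{abstract}

\section{Introduction}

Let $p$ be a prime and $A\subset\F_p$. The point set $A\times A$ has distance set $(A-A)^2+(A-A)^2$, and its set of dot products is
\[AA+AA:=\{ca+db\colon a,b,c,d\in A\}.\]
When $A$ is an interval, each of these sets has at most $2|A|^2$ elements. Both are expected to have at least $|A|^{2-o(1)}$ elements whenever $A$ is small compared with $p$.

Rudnev \cite{R} deduced from his point-plane incidence theorem that
\[|AA+AA|\gg \min\{|A|^{3/2},p\}.\]
We write $X\gg Y$ if $X\ge cY$ for an absolute constant $c>0$. Rudnev, Shakan, and Shkredov \cite{RSS} reached the exponent $\frac32+\frac1{56}$ for $AA-AA$. Iosevich, Koh, and Pham \cite{IKP} reached $\frac32+\frac1{142}$ for $(A-A)^2-(A-A)^2$, and they pointed out that passing $3/2$ was open for the two sets with a plus sign.

For distances, the exponent is now known. Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem over prime fields. Pham, Shen, Tran, and Xue \cite{PSTX} then showed that $n\le p$ points in $\F_p^2$, $p\equiv 3 \bmod 4$, determine $\gg n/\log(2n)$ distances.

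For dot products, incidence theory has given much less, even over the reals. There it leads to exponents such as $19/12$, due to Iosevich, Roche-Newton, and Rudnev \cite{IRR}. Recent progress over the reals comes instead from heights of algebraic numbers. They were used in \cite{OAI} to prove the weak pinned distance conjecture, and in \cite{Dot} to obtain the exponent $3/4$ for dot products of general planar sets. These arguments rest on the product formula, which has no counterpart in $\F_p$.

In this paper we make heights available over prime fields, and use them to obtain the exponent $2$.

\bigskip
\begin{theorem}\label{thm1}
There is a set $\mathcal{P}$ of primes, with $x^{o(1)}$ elements up to $x$, such that the following holds. Let $0<\epsilon<1$, and let $A\subset\F_p^*$ be sufficiently large in terms of $\epsilon$. Suppose that either
\begin{enumerate}
\item[(i)] $\log|A|\le(\log p)^{\epsilon/(12\log\log\log p)}$, or
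\item[(ii)] $p\notin\mathcal{P}$ and $\log|A|\le(\log p)^{\epsilon/12}$.
\end{enumerate}
Then there are $c,d\in A$ with $|cA+dA|\ge|A|^{2-\epsilon}$. In particular,
\[|AA+AA|\ge|A|^{2-\epsilon}.\]
\end{theorem}

The key step is the lifting theorem below. Following Grosu \cite{G}, we call an integer polynomial \textit{$k$-bounded} if its degree and the sum of the absolute values of its coefficients are both at most $k$. We denote the absolute logarithmic Weil height by $h$.

\bigskip
\begin{theorem}\label{thm2}
Let $k\ge2$. For each sufficiently large integer $L$ there is a set $\mathcal{P}_{k,L}$ of at most $\exp(3^L)$ primes, all smaller than $\exp(L^{2L})$, with the following property.

Let $0<\epsilon<1$, let $N$ be sufficiently large in terms of $\epsilon$ and $k$, and put $L=\lceil 5\epsilon^{-1}\log\log N\rceil$. Suppose that $p\notin\mathcal{P}_{k,L}$, that $B\subset\F_p$ has $N$ elements, and that $\Lambda\subset\F_p^*$ is a nonempty set with
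\begin{equation}\label{hyp}|B+\lambda B|\le N^{2-\epsilon}\quad\text{for all }\lambda\in\Lambda.\end{equation}
Then there are $\Lambda'\subset\Lambda$ with $|\Lambda'|\ge|\Lambda|/(2L)$ and a map $\varphi\colon\Lambda'\to\Qb$ such that $h(\varphi(\lambda))\le(\log N)^{2L}$ for all $\lambda\in\Lambda'$, and
\[f(\lambda_1,\dots,\lambda_m)=0\iff f(\varphi(\lambda_1),\dots,\varphi(\lambda_m))=0\]
for all $k$-bounded $f$ and all $\lambda_1,\dots,\lambda_m\in\Lambda'$.
\end{theorem}

The closest earlier result is that of Grosu \cite{G}, who lifted arbitrary subsets of $\F_p$ with about $\log\log\log p$ elements to $\C$. Theorem \ref{thm2} reaches far larger sets, and it asks only for a fixed power saving on the trivial bound $|B+\lambda B|\le N^2$.

\bigskip
\begin{remark}
We have not reached the conjectured range $|A|\le p^{1/2}$, or any range $|A|\le p^{\delta}$. The restriction enters only in the lifting, where about $\log\log|A|$ variables are eliminated. The product structure is also essential to our argument. It says nothing about the pinned distance problem in $\F_p^2$, for which we refer to \cite{MPPRS}.
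\end{remark}

\bigskip
\begin{remark}
Several ideas come from earlier work. Applying the product formula to pairs of points in a common fiber, and comparing a fiber with the whole set at each place, is the method of \cite{OAI}. Lemma \ref{plun} adapts Petridis's proof \cite{Pe} of Pl\"unnecke's inequality to entropy. Playing Pl\"unnecke's inequality against independent powers of a dilation factor goes back to Konyagin and {\L}aba \cite{KL}. Lemma \ref{bezout} is a crude form of the arithmetic B\'ezout theorem \cite{BGS}, which we prove by counting.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

Besides Theorem \ref{thm2}, we need a bound for algebraic numbers of small height. We begin with the two lemmas that handle the archimedean places.

For $n\ge1$ and $z,z'\in\C^*$ with $z'/z=e^{u+i\vartheta}$, define
\[K_n(z,z'):=e^{-n|u|}\cos n\vartheta,\]
and put $K_n(z,0):=0$. The kernel $K_n$ is unchanged when both arguments are multiplied by the same element of $\C^*$. Since $e^{-n|u|}$ and $\cos n\vartheta$ are positive definite functions, there are unit vectors $\psi_n(z)$ in a real Hilbert space with $K_n(z,z')=\langle\psi_n(z),\psi_n(z')\rangle$. We set $\psi_n(0):=0$.

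\bigskip
\begin{lemma}\label{approx}
There are finitely many $\beta_j\in\mathbb{R}$, $n_j\ge1$, and $s_j\in\C^*$ such that, for all $w\in\C^*$,
\[\tfrac13\,\mathbf{1}_{\{|w|\le1\}}\le\tfrac1{24}+K_1(1,1+w)+\sum_j\beta_jK_{n_j}(1,s_jw).\]
\end{lemma}
\begin{proof}
Let $F(\rho)$ be the mean of $K_1(1,1+w)$ over the circle $|w|=\rho$. If $\xi$ is uniform in the unit disc, then the formula for the Cauchy transform of a disc gives
\[K_1(1,z)=\frac{\operatorname{Re}z}{\max(1,|z|^2)}=\EE\operatorname{Re}\frac1{z-\xi}.\]
Take $w$ uniform on $|w|=\rho$ and independent of $\xi$. The law of $\xi-w$ is rotation invariant. The mean of $1/(1-\zeta)$ over a circle centered at $0$ is $1$ if the radius is less than $1$, and $0$ if it is greater than $1$. Hence $F(\rho)=\PP(|\xi-w|<1)$. So $F\ge0$ everywhere, and for $\rho\le1$ we have $F(\rho)\ge\frac23-\frac{\sqrt3}{2\pi}>\frac13$.

The function $g(w):=F(|w|)-K_1(1,1+w)$ is continuous, tends to $0$ at $0$ and at $\infty$, and has mean zero on every circle centered at $0$. By Fej\'er's theorem, $g(e^{u+i\vartheta})$ is a uniform limit of finite sums of functions $g_0(u)\cos(n\vartheta+\vartheta_0)$ with $n\ge1$ and $g_0\in C_0(\mathbb{R})$. The translates of $e^{-n|u|}$ span a dense subspace of $C_0(\mathbb{R})$, because the Fourier transform of this function has no zeros. Thus $g$ is uniformly within $1/24$ of a finite linear combination of functions $K_n(1,sw)$, and the lemma follows.
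\end{proof}

For a finite nonempty set $A$ of nonzero elements of a field, we use the following random variables. Choose $a,b,c,d\in A$ uniformly and independently, and put $t:=ca+db$. Then choose $(a',b')\in A\times A$ uniformly among the solutions of $ca'+db'=t$. Given $(c,d,t)$, the pairs $(a,b)$ and $(a',b')$ are independent and identically distributed. Once an absolute value is fixed, we set
\begin{equation}\label{defx}
(x,x'):=\begin{cases}(a,a')&\text{if }|c|\le|d|,\\ (b,b')&\text{if }|c|>|d|.\end{cases}
\end{equation}

\bigskip
\begin{lemma}\label{gain}
There is an absolute constant $c_1>0$ such that, for every finite nonempty $A\subset\C^*$ and every $r\in[1/2,1)$,
\[\sum_{n\ge1}\frac{r^n}{n}\,\EE K_n(x,x')\ge c_1.\]
\end{lemma}
\begin{proof}
Put $(U,V):=(ca,db)$ if $|c|\le|d|$, and $(U,V):=(db,ca)$ otherwise. Then $t=U+V$. Let $M_n:=\EE[\psi_n(U)\mid c,d,t]$. By conditional independence,
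\[\kappa_n:=\EE K_n(x,x')=\EE\|M_n\|^2\ge0.\]
Since $\EE K_1(U,t)=\EE\langle M_1,\psi_1(t)\rangle$, we have $\EE K_1(U,t)\le\kappa_1^{1/2}$. Since $U$ and $V$ are independent given $(c,d)$, we also have, for each $s\in\C^*$,
\[|\EE K_n(U,sV)|\le\EE\big\|\EE[M_n\mid c,d]\big\|\le\kappa_n^{1/2}.\]

The variables $\alpha:=\log|a/b|$ and $\gamma:=\log|c/d|$ are independent, symmetric, and identically distributed. Therefore
\[\PP(|V|\le|U|)=\PP(\alpha\ge|\gamma|)\ge\tfrac12\PP(|\alpha|\ge|\gamma|)\ge\tfrac14.\]
Taking expectations in Lemma \ref{approx} with $w=V/U$, we get
\[\tfrac1{24}\le\kappa_1^{1/2}+\sum_j|\beta_j|\kappa_{n_j}^{1/2}.\]
So one of a fixed finite list of the $\kappa_n$ is bounded below by an absolute constant. All the others are nonnegative, and the lemma follows.
\end{proof}

\bigskip
\begin{lemma}\label{height}
Let $A\subset\Qb^*$ be a finite nonempty set whose elements have height at most $h_0$. Then
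\[\frac1{|A|^2}\sum_{c,d\in A}|cA+dA|\gg\frac{|A|^2}{1+h_0}.\]
\end{lemma}
\begin{proof}
Let $\mathcal{D}$ be the event $(a,b)=(a',b')$. Its probability is
\[\delta=|A|^{-4}\sum_{c,d\in A}|cA+dA|,\]
so we must show that $\delta\gg1/(1+h_0)$. Outside $\mathcal{D}$ we can form the nonzero number
\[\sigma:=\frac{a-a'}{d}=\frac{b'-b}{c}.\]

Fix a number field containing $A$. For each place $v$, let $|\cdot|_v$ extend a standard absolute value of $\mathbb{Q}$, and let $w_v$ be the local degree divided by the global degree. The archimedean weights $w_v$ add up to $1$. For $z\ne0$ we have $\sum_vw_v\log|z|_v=0$ and $h(z)=h(1/z)=\sum_vw_v\log^+|z|_v$. Define $(x_v,x_v')$ by \eqref{defx} using $|\cdot|_v$, and put
\[R_v:=\log\max(|x_v|_v,|x'_v|_v)-\log\max(|c|_v,|d|_v).\]

We first check that $\EE R_v\le0$. Given $(c,d)$, the variable $x_v$ is uniform on $A$. By conditional independence and the Cauchy--Schwarz inequality, for every $s>0$,
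\[\PP\big(\max(|x_v|_v,|x'_v|_v)\le s\big)=\EE\,\PP(|x_v|_v\le s\mid c,d,t)^2\ge\PP(|x_v|_v\le s)^2=\PP\big(\max(|c|_v,|d|_v)\le s\big).\]
This gives $\EE R_v\le0$. On the other hand, we always have
\[-R_v\le\log^+|c|_v+\log^+|d|_v+\log^+|1/a|_v+\log^+|1/b|_v.\]
It follows that
\begin{equation}\label{sumR}
\sum_vw_v\EE[R_v\mathbf{1}_{\mathcal{D}^c}]\le\EE\Big[\mathbf{1}_{\mathcal{D}}\sum_vw_v(-R_v)\Big]\le4h_0\delta.
\end{equation}

Outside $\mathcal{D}$ we have $|\sigma|_v=|x_v-x'_v|_v/\max(|c|_v,|d|_v)$. If $v$ is non-archimedean, this gives $\log|\sigma|_v\le R_v$.

Suppose that $v$ is archimedean, and use it to regard $A$ as a subset of $\C^*$. Let $\zeta$ be one of $x_v/x_v'$ and $x'_v/x_v$ with $|\zeta|\le1$. Then $\log|\sigma|_v=R_v+\log|1-\zeta|$ and $\operatorname{Re}\zeta^n=K_n(x_v,x'_v)$. Fix an absolute constant $r\in[1/2,1)$ with $\log(1/r)\le c_1$. Since
\[|1-r\zeta|^2-r|1-\zeta|^2=(1-r)(1-r|\zeta|^2)\ge0,\]
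expanding $\log|1-r\zeta|$ gives
\[\log|\sigma|_v\le R_v+\frac{c_1}2-\sum_{n\ge1}\frac{r^n}nK_n(x_v,x_v').\]
On $\mathcal{D}$ the last sum equals $\log\frac1{1-r}$. Hence, by Lemma \ref{gain},
\[\EE[\mathbf{1}_{\mathcal{D}^c}\log|\sigma|_v]\le\EE[R_v\mathbf{1}_{\mathcal{D}^c}]-\frac{c_1}2+\delta\log\frac1{1-r}.\]

We now sum over all places. The product formula for $\sigma$ and \eqref{sumR} yield
\[0\le4h_0\delta-\frac{c_1}2+\delta\log\frac1{1-r},\]
which is the required lower bound on $\delta$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm1}:}
Let $\mathcal{P}$ be the set of primes $p$ that belong to $\mathcal{P}_{4,L}$ for some $L\le\frac12\log\log p$. It has at most $\exp((\log x)^{0.55})\log\log x=x^{o(1)}$ elements up to $x$.

Put $N:=|A|$ and $L:=\lceil5\epsilon^{-1}\log\log N\rceil\le6\epsilon^{-1}\log\log N$. Under (i) we have $2L\log L\le\log\log p$, that is, $p\ge\exp(L^{2L})$. Under (ii) we have $L\le\frac12\log\log p$. In both cases $p\notin\mathcal{P}_{4,L}$.

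Suppose that $|cA+dA|<N^{2-\epsilon}$ for all $c,d\in A$. After dilating $A$ we may assume that $1\in A$, so \eqref{hyp} holds with $B=\Lambda=A$. Apply Theorem \ref{thm2} with $k=4$, and let $\tilde A:=\varphi(\Lambda')$. The relations $a=0$, $a=b$, and $ca+db=ca'+db'$ are given by $4$-bounded polynomials. Thus $\tilde A\subset\Qb^*$, $|\tilde A|\ge N/(2L)$, and $|c\tilde A+d\tilde A|<N^{2-\epsilon}$ for all $c,d\in\tilde A$. By Lemma \ref{height},
\[N^{2-\epsilon}\gg N^2L^{-2}(\log N)^{-2L}=N^2\exp\big(-O(\epsilon^{-1}(\log\log N)^2)\big).\]
This is false when $N$ is large. $\hfill\square$

\section{Proof of Theorem \ref{thm2}}

We split the theorem into two lemmas. The first shows that a large part of $\Lambda$ is generated by very few elements, and the second lifts those elements. We deduce the theorem first and prove the lemmas afterwards.

Let $R:=\Z[t_1,\dots,t_n]$, where $n\ge0$. Let $\mathcal{M}_n\subset R$ be the set of polynomials that have degree at most one in each variable and all coefficients in $\{-1,0,1\}$. For an integer $T\ge0$, let $R_T\subset R$ be the set of polynomials of degree at most $T$ whose coefficients have absolute values adding up to at most $2^T$.

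\bigskip
\begin{lemma}\label{gen}
Suppose that $B$ and $\Lambda$ satisfy \eqref{hyp}, where $N=|B|$ is large in terms of $\epsilon$, and let $L=\lceil5\epsilon^{-1}\log\log N\rceil$. Then there are $n<L$, $\omega\in\F_p^n$, and $\Lambda'\subset\Lambda$ with $|\Lambda'|\ge|\Lambda|/(2L)$ such that each $\lambda\in\Lambda'$ has the form
\[\lambda=P_\lambda(\omega)/Q_\lambda(\omega),\qquad P_\lambda,Q_\lambda\in\mathcal{M}_n,\quad Q_\lambda(\omega)\ne0.\]
\end{lemma}

\bigskip
\begin{lemma}\label{lift}
Let $D\ge1$, and let $\mathcal{G}\subset R_D$ be nonempty. There is a set $\mathcal{P}(\mathcal{G})$ of at most $2(n+1)^2((D+1)^2|\mathcal{G}|)^{n+1}$ primes, each satisfying $\log p\le(n+1)(D+1)^{n+1}$, with the following property.

Let $p\notin\mathcal{P}(\mathcal{G})$, $\omega\in\F_p^n$, and $\mathcal{F}\subset\mathcal{G}$. Let $D'\ge D$ be an integer with $2^{D'}>D^n(1+D|\mathcal{F}|)$. Then there is $\theta\in\Qb^n$ such that $f(\theta)=0\iff f(\omega)=0$ for all $f\in\mathcal{F}$, and
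\[h(\theta_j)\le2(n+1)(D'+1)^n+2\quad\text{for }1\le j\le n.\]
\end{lemma}

\paragraph{Proof of Theorem \ref{thm2}:}
For $n<L$, let $\mathcal{G}_n$ be the set of sums of $k$ terms, each a product of $k^3$ members of $\mathcal{M}_n$. Then $|\mathcal{G}_n|\le3^{k^42^n}$ and $\mathcal{G}_n\subset R_D$ with $D:=k^3L$. Define $\mathcal{P}_{k,L}:=\bigcup_{n<L}\mathcal{P}(\mathcal{G}_n)$. By Lemma \ref{lift}, for large $L$ this set has at most $\exp(3^L)$ elements, all smaller than $\exp(L^{2L})$.

Take $n,\omega,\Lambda'$ from Lemma \ref{gen}. Identifying variables keeps a polynomial $k$-bounded, so it is enough to consider $k$-bounded polynomials $f$ with one variable for each $\lambda\in\Lambda'$. Such an $f$ is a sum of at most $k$ signed monomials and involves at most $k^2$ variables. For each $\lambda$ that occurs in $f$, substitute $P_\lambda/Q_\lambda$ and multiply by $Q_\lambda^k$. The result is a polynomial $\tilde f\in\mathcal{G}_n$. Let $\mathcal{F}\subset\mathcal{G}_n$ consist of all the $\tilde f$ and all the $Q_\lambda$.

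Since $|B+\lambda B|<N^2$, each $\lambda\in\Lambda$ is a ratio of two elements of $B-B$. So $|\Lambda|\le N^4$, and hence $|\mathcal{F}|\le N^{O(k^2)}$. We may therefore apply Lemma \ref{lift} with $D'=O(k^2\log N)$. For the resulting point $\theta$ we have $Q_\lambda(\theta)\ne0$, and the map
\[\varphi(\lambda):=P_\lambda(\theta)/Q_\lambda(\theta)\]
satisfies the required equivalence. Finally, $P_\lambda$ and $Q_\lambda$ lie in $\mathcal{M}_n$, so for large $N$,
\[h(\varphi(\lambda))\le n\log2+\sum_{j=1}^nh(\theta_j)\le(\log N)^{2L}.\]
This proves the theorem. $\hfill\square$

\subsection{Proof of Lemma \ref{gen}}

All random variables in this subsection take finitely many values, and $H$ denotes Shannon entropy. If $U,V,W\in\F_p$ are independent and $m\in\F_p^*$, then
\begin{align}
H(U+mV)-H(U)&=H(V)-H(V\mid U+mV),\label{inc}\\
H(U+W+mV)-H(U+W)&\le H(U+mV)-H(U).\label{sub}
\end{align}
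Indeed, both sides of \eqref{inc} equal the mutual information of $V$ and $U+mV$, and \eqref{sub} is then the data processing inequality. We also use the conditional forms of these facts.

Let $\lambda$ be uniform on $\Lambda$, and put $K:=2-\epsilon/2$. For a pair $(X,Y)$ of random variables with $X\in B$, and an independent copy $(X',Y')$, define
\[\Psi(X\mid Y):=\EE_\lambda H(X+\lambda X'\mid Y,Y'),\qquad\Theta(X\mid Y):=KH(X\mid Y)-\Psi(X\mid Y).\]
Here $\lambda$ is held fixed inside the entropy. We always have $\Theta\le2\log N$. If $X$ is uniform on $B$ and $Y$ is constant, then \eqref{hyp} gives $\Theta\ge\frac\epsilon2\log N$.

We fix a pair $(X,Y)$ for which $\Theta(X\mid Y)$ is at least $\frac\epsilon2\log N$ and is within $2^{-L}$ of the supremum of $\Theta$. Since $\Psi(X\mid Y)\ge H(X\mid Y)$, we have
\begin{equation}\label{large}H(X\mid Y)\ge\tfrac\epsilon2\log N.\end{equation}
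Let $\bm=(m_1,\dots,m_s)$ be a tuple of elements of $\F_p^*$. Take independent copies $(X_i,Y_i)$ of $(X,Y)$, and write
\[\bY:=(Y_1,\dots,Y_s),\qquad S_j:=\sum_{i\le j}m_iX_i,\qquad\Phi(\bm):=H(S_s\mid\bY).\]

The next lemma says that doubling a tuple by a random dilate multiplies $\Phi$ by a factor smaller than $2$.

\bigskip
\begin{lemma}\label{plun}
For every tuple $\bm$ of length $s$, the concatenation $(\bm,\lambda\bm)$ satisfies
\[\EE_\lambda\Phi(\bm,\lambda\bm)\le K\Phi(\bm)+s2^{-L}.\]
\end{lemma}
\begin{proof}
Let primes denote an independent copy of all the $(X_i,Y_i)$. Put $Z_j:=X_j+\lambda X_j'$ and $T_j:=S_j+\lambda S_j'$. Then $T_j=T_{j-1}+m_jZ_j$ and $\Phi(\bm,\lambda\bm)=H(T_s\mid\bY,\bY')$. The variable $T_j$ is a function of $(S_j,S'_j)$, so \eqref{inc} gives
\[H(T_j\mid\bY,\bY')-H(T_{j-1}\mid\bY,\bY')\le H(Z_j\mid\bY,\bY')-H(Z_j\mid S_j,\bY,S_j',\bY').\]
The average of the right side over $\lambda$ is $\Psi(X\mid Y)-\Psi(X_j\mid S_j,\bY)$. By the choice of $(X,Y)$, we have $\Theta(X_j\mid S_j,\bY)\le\Theta(X\mid Y)+2^{-L}$. So this average is at most
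\[K\big(H(X\mid Y)-H(X_j\mid S_j,\bY)\big)+2^{-L}=K\big(H(S_j\mid\bY)-H(S_{j-1}\mid\bY)\big)+2^{-L},\]
where the equality is again \eqref{inc}. Summing over $j$ gives the lemma.
\end{proof}

We call $\bm$ \textit{dissociated} if its $2^s$ subset sums are distinct.

\bigskip
\begin{lemma}\label{diss}
If $\bm$ is dissociated and has length $s$, then $\Phi(\bm)\ge\epsilon s/12$.
\end{lemma}
\begin{proof}
Take $(W_0,W_1,Y^*)$, independent of the $(X_i,Y_i)$, such that $(W_0,Y^*)$ and $(W_1,Y^*)$ are distributed like $(X,Y)$, and $W_0,W_1$ are independent given $Y^*$. By Fano's inequality,
\[H(X\mid Y)=H(W_0\mid W_1,Y^*)\le\log2+\PP(W_0\ne W_1)\log N.\]
With \eqref{large}, this gives $\PP(W_0\ne W_1)\ge\epsilon/4$ for large $N$.

Let $\xi_1,\dots,\xi_s\in\{0,1\}$ be uniform and independent of each other and of everything else. Put $V_i:=W_{\xi_i}$ and $\mathbf{Z}:=(\bY,W_0,W_1,Y^*)$. Given $\mathbf{Z}$, the variables $X_1,\dots,X_s,V_1,\dots,V_s$ are independent. We add the terms $m_iV_i$ to $S_s$ one at a time and use \eqref{sub} to get
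\[H\Big(S_s+\sum_im_iV_i\,\Big|\,\mathbf{Z}\Big)-\Phi(\bm)\le\sum_i\big(H(S_{i-1}+m_iV_i\mid\mathbf{Z})-H(S_{i-1}\mid\bY)\big).\]
The pair $(V_i,Y^*)$ is a copy of $(X,Y)$ that is independent of all the $(X_j,Y_j)$. Hence
\[H(S_{i-1}+m_iV_i\mid\mathbf{Z})\le H(S_{i-1}+m_iV_i\mid\bY,Y^*)=H(S_i\mid\bY),\]
and the sum above is at most $\Phi(\bm)$. When $W_0\ne W_1$, dissociativity shows that $\sum_im_iV_i$ determines $\xi_1,\dots,\xi_s$. Therefore
\[2\Phi(\bm)\ge H\Big(\sum_im_iV_i\,\Big|\,\mathbf{Z}\Big)\ge\frac\epsilon4\,s\log2\ge\frac{\epsilon s}6.\qedhere\]
\end{proof}

\paragraph{Proof of Lemma \ref{gen}:}
Choose $\lambda_1,\dots,\lambda_L\in\Lambda$ uniformly and independently. Let $\bm_0:=(1)$ and $\bm_{j+1}:=(\bm_j,\lambda_{j+1}\bm_j)$. Thus $\bm_j$ lists the $2^j$ squarefree monomials in $\lambda_1,\dots,\lambda_j$. By Lemma \ref{plun}, we have $\EE\Phi(\bm_L)\le K^L(\log N+1)$. By Lemma \ref{diss} and Markov's inequality, for large $N$,
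\[\PP(\bm_L\text{ is dissociated})\le\frac{12}\epsilon\Big(1-\frac\epsilon4\Big)^L(\log N+1)\le\frac{12(\log N+1)}{\epsilon(\log N)^{5/4}}\le\frac12.\]

The tuple $\bm_0$ is dissociated. So there is $n<L$ such that, with probability at least $1/(2L)$, the tuple $\bm_n$ is dissociated and $\bm_{n+1}$ is not. We can then fix $\omega=(\lambda_1,\dots,\lambda_n)$ so that $\bm_n$ is dissociated and the set
\[\Lambda':=\{\lambda\in\Lambda\colon(\bm_n,\lambda\bm_n)\text{ is not dissociated}\}\]
has at least $|\Lambda|/(2L)$ elements. For $\lambda\in\Lambda'$ there are $P,Q\in\mathcal{M}_n$, not both the zero polynomial, with $P(\omega)=\lambda Q(\omega)$. Since $\bm_n$ is dissociated, no nonzero member of $\mathcal{M}_n$ vanishes at $\omega$. Hence $Q(\omega)\ne0$, as required. $\hfill\square$

\subsection{Proof of Lemma \ref{lift}}

For an ideal $I$ of $R$, let $G_I(T)$ be the logarithm of the number of classes modulo $I$ that meet $R_T$. For $j\ge1$, define
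\[e_j(I):=\limsup_{x\to1^-}\,(1-x)^j\sum_{T\ge0}G_I(T)x^T.\]

By a \textit{$\mathcal{G}$-chain} we mean a sequence of prime ideals $0=\fp_0\subset\fp_1\subset\cdots$ of $R$ in which $\fp_i$ is minimal over $J_i:=\fp_{i-1}+(f_i)$ for some $f_i\in\mathcal{G}\setminus\fp_{i-1}$. The ring $R$ is catenary, so by Krull's principal ideal theorem $\fp_i$ has codimension $i$. In particular, $i\le n+1$. If $\fp_i$ contains a prime number $p$, then $R/\fp_i$ has transcendence degree $n+1-i$ over $\F_p$. Otherwise the zero set of $\fp_i$ in $\Qb^n$ is nonempty and has pure dimension $n-i$.

\bigskip
\begin{lemma}\label{bezout}
Let $\mathcal{G}\subset R_D$. In any $\mathcal{G}$-chain we have $e_{n+2-i}(\fp_i)\le(n+1)(D+1)^i$. Moreover, suppose that $i\ge1$ and that each of the distinct prime numbers $p_1,\dots,p_m$ lies in some minimal prime over $J_i$. Then
\[\log(p_1\cdots p_m)\le(n+1)(D+1)^i.\]
\end{lemma}
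\begin{proof}
Counting coefficients gives $G_0(T)\le(T+2)\binom{T+n}n$, so $e_{n+2}(0)\le n+1$.

Let $I$ be a prime ideal, $f\in R_D\setminus I$, $J:=I+(f)$, and $T\ge D$. Let $u$ run over a set of representatives of $R_T$ modulo $J$, and $v$ over a set of representatives of $R_{T-D}$ modulo $I$. The polynomials $u+fv$ lie in $R_{T+1}$ and are distinct modulo $I$. Hence
\[G_J(T)\le G_I(T+1)-G_I(T-D).\]
It follows that $\sum_{T\ge D}G_J(T)x^T\le(x^{-1}-x^D)\sum_{T\ge0}G_I(T)x^T$, and so $e_j(J)\le(D+1)e_{j+1}(I)$ for $j\ge1$. By induction on $i$,
\[e_{n+2-i}(\fp_i)\le e_{n+2-i}(J_i)\le(n+1)(D+1)^i.\]

For the second assertion, put $q:=p_1\cdots p_m$ and $s:=n+1-i$. When $T$ is large, $R_T$ contains every polynomial of degree at most $T$ with coefficients in $[0,q)$. Modulo a minimal prime over $J_i$ that contains $p_l$, some $s$ of the variables are algebraically independent over $\F_{p_l}$. By the Chinese remainder theorem, $G_{J_i}(T)\ge\binom{T+s}s\log q$ for large $T$. Thus $e_{n+2-i}(J_i)=e_{s+1}(J_i)\ge\log q$, and the lemma follows.
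\end{proof}

\paragraph{Proof of Lemma \ref{lift}:}
Let $\mathcal{P}(\mathcal{G})$ be the set of prime numbers that lie in a term of some $\mathcal{G}$-chain. Lemma \ref{bezout} gives the stated bound on each of them. To count them, consider the first term $\fp_i$ of a chain that contains a prime number. By B\'ezout's inequality over $\Qb$, there are at most $(D|\mathcal{G}|)^{i-1}$ possibilities for $\fp_{i-1}$. There are at most $|\mathcal{G}|$ possibilities for $f_i$, and then, by Lemma \ref{bezout}, at most $2(n+1)(D+1)^i$ for the prime number. Summing over $1\le i\le n+1$ gives the stated bound on $|\mathcal{P}(\mathcal{G})|$.

Now let $p\notin\mathcal{P}(\mathcal{G})$, and let $\mathfrak{m}$ be the ideal of polynomials in $R$ that vanish at $\omega$. Let $g$ be the product of the members of $\mathcal{F}\setminus\mathfrak{m}$. Then $g\notin\mathfrak{m}$ and $\deg g\le D|\mathcal{F}|$.

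{\bf Step $1$:} We build a $\mathcal{G}$-chain inside $\mathfrak{m}$. As long as some $f\in\mathcal{F}\cap\mathfrak{m}$ is not in $\fp_i$, we choose $\fp_{i+1}\subset\mathfrak{m}$ minimal over $\fp_i+(f)$. No term contains $p$, and $\mathfrak{m}\cap\Z=p\Z$. So the process stops at some $i\le n$ with
\begin{equation}\label{three}\mathcal{F}\cap\mathfrak{m}\subset\fp_i,\qquad g\notin\fp_i,\qquad\fp_i\cap\Z=0.\end{equation}

{\bf Step $2$:} We extend the chain by linear polynomials until $i=n$, keeping \eqref{three}. Suppose that $i<n$. The zero set of $\fp_i$ in $\Qb^n$ has positive dimension and degree at most $D^n$. Choose a smooth point of it at which $g\ne0$, and a coordinate $t_j$ whose differential is nonzero on the tangent space there. Cutting with a general linear space through this point, we obtain an irreducible curve $\Gamma$ in the zero set, of degree at most $D^n$, on which $t_j$ is not constant and $g$ is not identically zero.

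The function $t_j$ maps the smooth projective model of $\Gamma$ onto the projective line. This model has at most $D^n$ points at infinity and at most $D^n\deg g$ zeros of $g$. So there is $z\in\Gamma$ with $g(z)\ne0$ such that $m:=t_j(z)$ is an integer and $0\le m\le D^n(1+\deg g)$. Then $t_j-m\in R_{D'}\setminus\fp_i$. We choose $\fp_{i+1}$ minimal over $\fp_i+(t_j-m)$ and contained in the ideal of $z$. It again satisfies \eqref{three}.

{\bf Step $3$:} We now have an $R_{D'}$-chain whose last term $\fp_n$ is the ideal of a point $\theta\in\Qb^n$. By \eqref{three}, a member of $\mathcal{F}$ vanishes at $\theta$ exactly when it vanishes at $\omega$. By Lemma \ref{bezout},
\[e_2(\fp_n)\le E:=(n+1)(D'+1)^n.\]
Put $M:=\lfloor\exp E\rfloor$, and fix $j$. If the polynomials in one variable with coefficients in $\{0,\dots,M\}$ took distinct values at $\theta_j$, then $G_{\fp_n}(T)\ge T\log(M+1)$ for large $T$. This would give $e_2(\fp_n)>E$. So $\theta_j$ is a root of a nonzero integer polynomial whose coefficients are at most $M$ in absolute value. Its minimal polynomial over $\Z$ therefore has leading coefficient at most $M$ and roots of modulus at most $M+1$. We conclude that $h(\theta_j)\le2\log(M+1)\le2E+2$. $\hfill\square$

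\end{document}
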